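# All isomorphisms between moduli spaces of d-connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arinkin and Borodin showed that difference Painlevé equations are isomorphisms between moduli spaces of d-connections, induced by modifications of bundles. We prove the converse in every dimension greater than two, both for their rank two spaces and for the analogues of arbitrary rank. Every isomorphism, even one defined only in codimension one, is a modification followed by elementary symmetries. This gives a Torelli theorem and shows that the automorphism groups are finite. In dimension at least six we also determine all birational equivalences between the resulting nonlinear difference equations.

## 1. Introduction

### 1.1. The moduli spaces

Let $m,n\ge2$ and $N=mn$. A *type* is a collection
$$\theta=(a_1,\dots,a_N;\ \rho_1,\dots,\rho_m;\ d_1,\dots,d_m),\qquad \rho_j\ne0 .$$
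The order of the $a_i$ and the order of the pairs $(\rho_j,d_j)$ are immaterial. The type is *sharp* if the $\rho_j$ are distinct, and *flat* if $m=2$ and $\rho_1=\rho_2$.

A *d-connection of type $\theta$* is a rank $m$ bundle $\mathcal L$ on $\mathbb P^1$ with a map $\mathcal A(z):\mathcal L_z\to\mathcal L_{z+1}$, regular on $\mathbb A^1$. Its determinant must have simple zeros at the $a_i$ and no other zeros on $\mathbb A^1$. In some frame at infinity its matrix must be
$$A(z)=z^n\Big(\operatorname{diag}\big(\rho_j(1+d_j/z)\big)+O(z^{-2})\Big).\tag{1}$$
Taking determinants gives $\deg\mathcal L=\deg\theta:=-\sum a_i-\sum d_j$.

A sharp or flat type over $\mathbb C$ is *admissible* if:

- $\deg\theta\in\mathbb Z$;
- $a_i-a_{i'}\notin\mathbb Z$ for $i\ne i'$, and $d_1-d_2\notin\mathbb Z$ in the flat case;
- $\sum_{i\in I}a_i+\sum_{j\in J}d_j\notin\mathbb Z$ whenever $0<|J|<m$ and $|I|=n|J|$.

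The moduli space $M_\theta$ is then smooth and irreducible of dimension $2g$, where
$$g=n\tbinom m2-m+1\ \text{ (sharp)},\qquad g=n-2\ \text{ (flat)}.$$
For $m=2$ these are the two families of [AB]. In the flat case we ask for $d_1-d_2\notin\mathbb Z$, rather than $d_1\ne d_2$, so that all integer shifts are allowed. The two cases with $g=1$ give the equations dPV and dPVI.

There are four kinds of evident isomorphisms between these spaces.

- The *modification* $T_v$, for $v=(v_1,\dots,v_N;w_1,\dots,w_m)\in\mathbb Z^{N+m}$, is the rational gauge transformation with $a_i\mapsto a_i+v_i$ and $d_j\mapsto d_j+w_j$.
- The *translation* $\tau_c$ sends $\mathcal A(z)$ to $\mathcal A(z-c)$. It acts by $a_i\mapsto a_i+c$ and $d_j\mapsto d_j-nc$.
- The *scaling* $\mu_\kappa$ sends $\mathcal A$ to $\kappa\mathcal A$.
- The *duality* $\iota$ gives the bundle with fibres $\mathcal L_{1-z}^\vee$ and the map $\mathcal A(-z)^{T}$. The new type is $(-a_i;(-1)^n\rho_j;-d_j)$.

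Put $\mathbf e=(1,\dots,1;-n,\dots,-n)$. The gauge transformation $\mathcal A(z-1)$ shows that $\tau_1=T_{\mathbf e}$.

### 1.2. Previous results

Borodin [Bo] constructed the maps $T_v$ birationally. Arinkin and Borodin [AB] showed that in rank two they are isomorphisms. For $g=1$ they identified $M_\theta$ with an open part of one of Sakai's surfaces, whose symmetries are described in [Sa]. The rank two systems with $g>1$ are discrete Garnier systems [OR].

The strongest general results are those of Rains [R1, R2]. He constructs smooth quasi-projective moduli spaces of difference equations of any rank with specified singularities. He realizes modifications, duality and generalized Fourier transforms as isomorphisms between moduli spaces.

These works construct isomorphisms. To my knowledge, it was not known for any $g\ge2$ whether the $M_\theta$ have further isomorphisms, or exactly when two of them are isomorphic. For ordinary connections on curves of genus at least three, the Torelli theorem of [BM] recovers the base curve. For the differential Garnier system, Tsuda [Ts] asked for all birational symmetries. Theorem B below answers the difference analogue of that question for $g\ge3$.

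### 1.3. New results

A *pseudo-isomorphism* is a birational map that is an isomorphism outside closed subsets of codimension at least two.

**Theorem A.** *Let $\theta,\theta'$ be admissible types, possibly of different ranks, with $\dim M_\theta\ge4$. Every pseudo-isomorphism $\phi:M_\theta\dashrightarrow M_{\theta'}$ is an isomorphism of the form*
$$\phi=\iota^{\epsilon}\circ\tau_c\circ\mu_\kappa\circ T_v,\qquad \epsilon\in\{0,1\}.\tag{2}$$

No genericity beyond admissibility is assumed, and $\phi$ need not preserve a symplectic form.

**Corollary.** *Suppose $\dim M_\theta\ge4$. Then $M_\theta\cong M_{\theta'}$ if and only if $(m,n)=(m',n')$ and, after reordering,*
$$a_i'\equiv\pm a_i+c,\qquad d_j'\equiv\pm d_j-nc\pmod{\mathbb Z},\qquad \rho_j'=\kappa\rho_j$$
*for one common sign and some $c,\kappa$. The group $\operatorname{Aut}M_\theta$ has order at most $2mN$, and it is trivial for very general $\theta$.*

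The bound on the dimension is sharp. For $m=n=2$, the space $M_\theta$ is a moduli space of connections with exponents $(a_1,a_2)$, $(0,k_1)$, $(0,k_2)$, $(-a_3,-a_4)$, where $k_j=d_j+a_3+a_4$ [AB, §2.3]. Twisting by a rank one connection replaces $(a_1,a_2,d_1)$ by $(a_1+k_1,a_2+k_1,d_1-2k_1)$. In general this is not of the form (2).

Call $v$ a *direction* if its entries sum to zero and $v\notin\mathbb Z\mathbf e$. The maps $T_v:M_{\theta+sv}\to M_{\theta+(s+1)v}$ form a nonlinear difference equation in the variable $s$.

**Theorem B.** *Let $\theta,\theta'$ be admissible with $\dim M_\theta\ge6$, and let $v,v'$ be directions. Let $\phi_s:M_{\theta+sv}\dashrightarrow M_{\theta'+sv'}$ be a birational map over $\mathbb C(s)$ with*
$$\phi_{s+1}\circ T_v=T_{v'}\circ\phi_s .$$
*Then $\phi_s$ is an isomorphism of the form (2).*

### 1.4. Method

Modulo a large prime $p$, the $p$-curvature fibres $M_\theta$ by torsors under Jacobians, and $\phi$ preserves this fibration. The classical Torelli theorem and a Brauer class determine $\phi$ modulo $p$. Explicit surfaces in $M_\theta$ then show that the answer does not depend on $p$.

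Several ideas are borrowed. The $p$-curvature of difference equations is treated in [PS, Ch. 5] and gives integrals of Painlevé equations in [JR, JLR]. Its description by central simple algebras follows [BB, Gr, R1]. Finding automorphisms through a Hitchin map goes back to [KP]. Reduction modulo large primes and Brauer classes were applied to automorphisms of Weyl algebras in [BK].

From now on $g\ge2$.

## 2. The moduli space

We use three lines attached to a d-connection:

- $\xi_i=\operatorname{coker}\mathcal A(a_i)$, a quotient of $\mathcal L_{a_i+1}$;
- $\eta_j$, the $j$-th summand of $\mathcal L_\infty$ in a frame (1), which is independent of the frame;
- $\lambda=\det R\Gamma(\mathbb P^1,\mathcal L(-1))$.

Smoothness is known (see [AB, R1]); we include a proof. Irreducibility is proved in Proposition 8.

**Lemma 1.** *$M_\theta$ is a smooth separated algebraic space of finite type and pure dimension $2g$. It carries a universal family.*

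*Proof.* A nonzero proper invariant subbundle would have degree $-\sum_Ia_i-\sum_Jd_j$ with $|I|=n|J|$. So all objects are irreducible. Hence their endomorphisms are scalar, and consecutive degrees in the splitting of $\mathcal L$ differ by at most $n$. Trivializing $\eta_1$ gives a fine moduli space of finite type.

A generic isomorphism of two families over a discrete valuation ring can be rescaled to be regular and nonzero on the special fibre. By irreducibility and equality of degrees it is then an isomorphism. This proves separatedness.

Put $e=N+2m$ in the sharp case and $e=N+6$ in the flat case, so that $m^2n-e=2g-2$. By Riemann–Roch, the stack of all pairs $(\mathcal L,\mathcal A)$ with a pole of order at most $n$ at infinity has dimension at least $m^2n$ everywhere. Fixing the type imposes $e$ equations, one of which follows from the degree formula. Removing scalar automorphisms gives $\dim M_\theta\ge2g$ everywhere.

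The variations of $\mathcal A$ preserving the type form a subsheaf $\mathcal G$ of colength $e$ in the sheaf of all variations. The tangent space $\mathsf T$ fits in an exact sequence
$$0\to\mathbb C\to H^0(\mathcal End\,\mathcal L)\to H^0(\mathcal G)\to \mathsf T\to H^1(\mathcal End\,\mathcal L)\xrightarrow{D}H^1(\mathcal G),$$
where $Df=\mathcal A(z)f(z)-f(z+1)\mathcal A(z)$. Here cohomology is computed with the shift-invariant cover by $\mathbb A^1$ and the formal disc at infinity. Thus $\dim\mathsf T=2g-1+\dim\operatorname{coker}D$.

By Serre duality, a functional on $\operatorname{coker}D$ is a rational map $G(z):\mathcal L_{z+1}\to\mathcal L_z$ with $G(z)\mathcal A(z)=\mathcal A(z-1)G(z-1)$. Then $G\mathcal A$ is a rational endomorphism of the d-connection. Its characteristic polynomial is shift-invariant, hence constant, so $G\mathcal A$ is a constant scalar by irreducibility. Therefore $\dim\mathsf T\le2g$. ∎

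**Moves.** Replacing $\mathcal L$ by $\ker(\mathcal L\to\xi_i)$ changes $a_i$ to $a_i+1$. Replacing it by $\ker(\mathcal L\to\eta_j)$ changes $d_j$ to $d_j+1$; see [AB, §§3.2, 6.1]. We call these operations and their inverses *moves*. They are defined on families in any characteristic, provided the $a_i$ are distinct and the pairs $(\rho_j,d_j)$ are distinct, both before and after the move. Over $\mathbb C$, any sequence of moves with total shift $v$ gives $T_v$.

Moves preserve the lines $\xi_i$ and $\eta_j$. For the first move, $\mathcal A$ identifies the quotient $\mathcal L/\mathcal L'=\xi_i$ with the new cokernel. For the second, use the exact sequence $0\to\eta_j\to\mathcal L'_\infty\to\bigoplus_{l\ne j}\eta_l\to0$. Consequently a sequence of moves $T$ with total shift $v$ satisfies
$$T^*\lambda\cong\lambda\otimes\bigotimes_i\xi_i^{-v_i}\otimes\bigotimes_j\eta_j^{-w_j}.\tag{3}$$

The maps $\iota,\tau_c,\mu_\kappa$ conjugate modifications into modifications. So in both theorems we may assume, and from now on do assume, that $\deg\theta=\deg\theta'=0$. Then $\chi(\mathcal L(-1))=0$, so $\lambda$ does not depend on the normalization of the universal family.

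For $\nu\neq0$ put $Z=\{u_1y_1+u_2y_2=\nu\}/\mathbb G_m$, where the $u_l$ have weight $1$ and the $y_l$ have weight $-1$. This is an affine line bundle over $\mathbb P^1$. Hence $\operatorname{Pic}Z=\mathbb Z\cdot\mathcal O(1)$ in every characteristic.

**Lemma 2.** *For each $j$ and each $I\subset\{1,\dots,N\}$ with $|I|=n$, there is such a surface $Z_{I,j}$ and a morphism $Z_{I,j}\to M_\theta$ with the following property. Up to a common twist, $\eta_j$ and the $\xi_i$ with $i\in I$ pull back to $\mathcal O(1)$, and the other $\xi$'s and $\eta$'s pull back to $\mathcal O$.*

*Proof.* Take $j=1$ and $\nu=d_1+\sum_Ia_i$, which is nonzero. Split the $a_i$ into $n$ groups of size $m$, so that the $l$-th group contains exactly one element $c_l$ indexed by $I$. Choose matrices $Y_l$ of size $m-1$ whose eigenvalues are the other elements of the $l$-th group, such that $\sum Y_l$ has diagonal $(-d_2-\nu,-d_3,\dots,-d_m)$. This is possible because the spectrum and diagonal of a matrix can be prescribed subject only to the trace condition [Mi].

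With matrix units $E_{12},E_{21}$, put
$$X_l=(1+y_lE_{21})\big(\operatorname{diag}(c_l,Y_l)+u_lE_{12}\big)(1-y_lE_{21}),\qquad A(z)=\operatorname{diag}(\rho_j)\prod_{l=1}^n(z-X_l).$$
Here $u_l=y_l=0$ for $l\ge3$, except that $u_3=-u_1-u_2$ in the flat case (where $n\geq4$).

The diagonal of $\sum X_l$ is $(-d_1,\dots,-d_m)$, and in the flat case $\sum X_l$ is lower triangular. So $A$ has type $\theta$. The construction is equivariant for conjugation by $\operatorname{diag}(*,1,\dots,1)$, so it defines a family on the bundle $\mathcal O_Z(1)\oplus\mathcal O_Z^{m-1}$. If $a_i$ is in the $l$-th group, the other factors of $A(a_i)$ are invertible and $\xi_i\cong\operatorname{coker}(a_i-X_l)$. The claims follow from the block triangular forms. ∎

## 3. Spectral curves

In this section $k$ is algebraically closed, of characteristic zero or of characteristic large in terms of $m,n$. Fix $\alpha_1,\dots,\alpha_N,\delta_1,\dots,\delta_m\in k$ with sum zero; repetitions are allowed. Fix $r_1,\dots,r_m\in k^*$, which are distinct in the sharp case and equal to one value $r$ in the flat case.

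Let $B$ be the space of polynomials
$$F=W^m+f_1(x)W^{m-1}+\dots+f_m(x),\qquad f_m=(-1)^m\prod r_j\prod(x-\alpha_i),$$
whose $m$ roots near $x=\infty$ have the form $W=r_jx^n(1+u/x)$ with $u\to\delta_j$. In the sharp case this means that $\deg f_l\le nl$ and the top two coefficients of each $f_l$ are fixed. In the flat case the top three coefficients of $f_1$ are fixed. Thus $B\cong\mathbb A^g$ and
$$F_b=F_0+W\sum_\chi b_\chi\,\chi .\tag{4}$$
Here $\chi$ runs over the monomials $x^iW^j$ with $i\le n(m-1-j)-2$ in the sharp case, and over $1,x,\dots,x^{n-3}$ in the flat case. These monomials always include $1$ and $x$. They include $x^2$ if $g\ge3$, and $W$ if $m\ge3$.

Let $C_b$ be the closure of $F_b=0$ in the total space of $\mathcal O(n)$. In the flat case use instead $\mathcal O(n-1)$, with fibre coordinate $W-rx^n$. Let $K=k(B)$, let $C$ be the generic curve over $K$, and let $J$ be its Jacobian.

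The curve $C$ has rational points $P_i=(\alpha_i,0)$, and rational points $Q_j$ over $x=\infty$. Let $C^\circ$ be their complement. For $m=2$ a bar denotes the hyperelliptic involution. The *standard points* are the $P_i$, the $Q_j$ and, if $m=2$, the $\bar P_i$.

**Lemma 3.**

(a) *$C$ is smooth and geometrically connected of genus $g$, and $\operatorname{div}W=\sum_iP_i-n\sum_jQ_j$.*

(b) *The set $B^{\rm irr}$ where $F_b$ is irreducible has complement of codimension at least two.*

(c) *$\operatorname{Pic}C$ is generated by the $P_i$ and $Q_j$, and $\mathcal O(C^\circ)^*=K^*W^{\mathbb Z}$.*

(d) *$\operatorname{End}_KJ=\mathbb Z$.*

*Proof.* (a) Where $W\ne0$ we can solve $F_b=0$ for $b_1$. So the total space is smooth there, and $C^\circ$ is smooth in characteristic zero. At $P_i$ we have $\partial_WF=f_{m-1}(\alpha_i)\ne0$. Over infinity, $x$ is étale unless the type is flat and $\delta_1=\delta_2$. In that case the derivative of the local equation with respect to $1/x$ involves $b_{x^{n-3}}$, so it is nonzero. Smoothness in large characteristic follows by constructibility in the parameters.

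Connectedness and the genus follow from $x_*\mathcal O_C=\bigoplus_{l<m}\mathcal O(-ln)$, or $\mathcal O\oplus\mathcal O(1-n)$ in the flat case. The divisor of $W$ is read off from $F$.

(b) In the sharp case, each monic factor of $F_b$ lies in one of finitely many spaces of the same form as $B$. So products of factors of degrees $m_1,m_2$ have codimension at least $nm_1m_2-1\ge2$. In the flat case there are only finitely many reducible $F_b$.

(c) The ring $\mathcal O(C^\circ)$ is obtained from the factorial ring $k[x,W^{\pm1},b_\chi\ (\chi\ne1)]$ by inverting $k[B]\setminus0$. So $\operatorname{Pic}C^\circ=0$. By (b) and flatness over $B$, primes of $k[B]$ remain prime in that ring. This determines the units.

(d) The group $\operatorname{End}_KJ$ is $\operatorname{Pic}(C\times C)$ modulo pullbacks from the factors. On the open set $x_1\ne x_2$ of $C^\circ\times C^\circ$ we can solve for $b_1$ and $b_x$, so this set has trivial Picard group. The locus $x_1=x_2$ consists of the diagonal $\Delta$ and a residual curve $\Delta'$. The curve $\Delta'$ is irreducible: it is a graph if $m=2$, and if $m\geq3$ we can solve for $b_1$ and $b_W$ on it. Finally $\Delta+\Delta'$ is pulled back from $\mathbb P^1\times\mathbb P^1$. So $\Delta$ generates the quotient. ∎

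**Lemma 4.** *Let $\operatorname{char}k=0$ and $y\in C(K)$. If $g=2$, assume that $x(y):B\dashrightarrow\mathbb P^1$ is a morphism. Then $y$ is a standard point.*

*Proof.* We may assume $y\in C^\circ(K)$. We use Mumford's argument [Mu] with the form $\Omega=dx\wedge dW/W$, where differentials are taken over $k$. Near $Q_j$ we have
$$\Omega=-(1+u/x)^{-1}\,d\log(1/x)\wedge d(u-\delta_j).$$
So near each $P_i$ or $Q_j$, the form $\Omega$ is a unit times $d\log h_1\wedge dh_2$, where $h_1,h_2$ vanish at that point. Hence $\Omega$ is regular on $C$ and $P_i^*\Omega=Q_j^*\Omega=0$.

By Lemma 3(c), some $f\in L=K(C)$ has divisor $y$ plus a combination of the $P_i$ and $Q_j$. Apply the residue theorem to the image of $d\log f\wedge\Omega$ in $\Omega^1_{L/K}\otimes_K\Omega^2_{K/k}$. It gives $y^*\Omega=0$.

Thus the map $y:B\dashrightarrow\mathbb A^1\times\mathbb G_m$ is not dominant. It is not constant, by (4). Let the curve $\Gamma$ be the closure of its image. The incidence variety $\{(q,b)\in\Gamma\times B:F_b(q)=0\}$ is irreducible of dimension $g$, so the graph of $y$ is dense in it. Hence a general $F_b$ has exactly one zero on $\Gamma$. The linear system on $\Gamma$ spanned by $F_0/W$ and the $\chi$ therefore has moving degree one. So these functions span a space of dimension at most two.

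Suppose $x$ is nonconstant on $\Gamma$. Then $1,x,x^2$ are independent, so $g=2$ and $F_0/W=c_0+c_1x$ on $\Gamma$. This gives $x(y)=-(b_1+c_0)/(b_x+c_1)$, which is not a morphism.

So $\Gamma$ is a fibre $x=x_0$. A general $F_b(x_0,W)$ has $m-1$ nonzero roots if $x_0$ is some $\alpha_i$, and $m$ otherwise. Hence $m=2$ and $y=\bar P_i$. ∎

Now take a second family $B'$ with the same $g$. Let $\beta:B\dashrightarrow B'$ be birational, and use it to identify $K'$ with $K$. Consider two hypotheses:

- **(H1)** $\beta$ is an isomorphism.
- **(H2)** $g\ge3$, and the $\alpha_i$ are not all equal or the $\delta_j$ are not all equal.

**Proposition 5.** *Assume (H1) or (H2). Assume that $\operatorname{char}k$ is zero, or exceeds a bound depending only on $m,n,m',n'$ and the degrees of $\beta^{\pm1}$. Let $\Psi:C\to C'$ be a $K$-isomorphism. Then $(m,n)=(m',n')$, and the families are both sharp or both flat. After possibly composing $\Psi$ with the hyperelliptic involution when $m=2$,*
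$$\Psi^*x'=\gamma x+\gamma_0,\qquad\Psi^*W'=\gamma_1W,\qquad \gamma,\gamma_1\in k^*,\ \gamma_0\in k.$$

*Proof.* Steps 1–3 treat characteristic zero.

*Step 1: $\Psi$ matches the standard points.* For $g\ge3$ this is Lemma 4. Let $g=2$. Then $m=m'=2$, and $\Psi$ induces an element of $PGL_2(K)$ matching the branch sextics $f_1^2-4f_2$ of the two curves.

Write $f_1=f_1^0+b_1+b_xx$. Only finitely many $b$ give a sextic with a root $x_0$ of multiplicity at least three:

- If $x_0$ is finite and $f_2(x_0)\ne0$, the line $Y=b_1+b_xx$ is an inflectional tangent or a component of the fixed reduced curve $(Y+f_1^0)^2=4f_2$.
- If $x_0=\alpha_i$, then $f_1(\alpha_i)=0$ and $(\partial_xf_1)^2=2\partial_x^2f_2$ at $\alpha_i$.
- If $x_0=\infty$, the type is flat, and the vanishing of the coefficients of $x^5$ and $x^4$ determines $b$.

So both sextics are stable in codimension one. The group $PGL_2$ is affine and acts properly on stable sextics. Hence, by (H1), our element extends to a morphism $B\to PGL_2$. Lemma 4 now applies to the images of standard points under $\Psi^{\pm1}$.

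*Step 2: the formulas hold with coefficients in $K$.* Identify $C$ with $C'$. Let $U$ be the group of units on the complement of the standard points, modulo $K^*$. By Lemma 3(c), $U=W^{\mathbb Z}$ if $m\ge3$. If $m=2$, it is generated by $W$ and the $x-\alpha_i$, and has rank at least two. So $m=2$ if and only if $m'=2$.

Let $m=2$. The group $\{f/\bar f:f\in U\}$ is infinite cyclic, and a generator has divisor $\sum(P_i-\bar P_i)$. After possibly applying the involution, we get $\sum P_i=\sum P_i'$. Hence $n=n'$, and the remaining standard points $Q_j$ and $Q_j'$ correspond. So the Möbius transformation relating $x'$ to $x$ fixes $\infty$, and $\operatorname{div}W'=\operatorname{div}W$. Since $g=g'$, both types are sharp or both are flat.

Let $m,m'\ge3$. Then $W'=\gamma_1W^{\pm1}$ and $N=N'$. Suppose the exponent is $-1$. Then the poles of $x'$ are $m'$ simple poles among the $P_i$. The forms $x^i\,dx/\partial_WF$ with $i\le n(m-1)-2$ are regular, and
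$$m'\le N/2\le n(m-1)-1.$$
So some regular form vanishes at all of these poles except exactly one. Multiplying it by $x'$ contradicts the residue theorem.

Thus $W'=\gamma_1W$, and comparing poles gives $(m,n)=(m',n')$. Moreover $x'$ lies in $H^0(C,\mathcal O(\sum Q_j))$. This space is $K+Kx$, by the formula for $x_*\mathcal O_C$ and $n\geq2$.

*Step 3: the coefficients are constant.* After reordering,
$$\alpha_i'=\gamma\alpha_i+\gamma_0,\qquad\delta_j'=\gamma\delta_j-n\gamma_0,\qquad r_j'=\gamma_1\gamma^{-n}r_j .$$
So it suffices to show $\gamma\in k$. Under (H2) this follows by taking differences. Under (H1), compare the coefficients of $W$ in $F'(x',W')=\gamma_1^mF(x,W)$. We obtain
$$f'_{m-1}(\alpha_1')/f_{m-1}(\alpha_1)\in k^*\gamma^{\,n(m-1)}.$$
The left side is a ratio of two primes of $k[B]=k[B']$, and $n(m-1)\ge2$. So $\gamma$ is constant.

*Step 4: large characteristic.* Suppose there are counterexamples over fields $k_l$ with characteristics tending to infinity and with $\beta_l^{\pm1}$ of bounded degree. Let $\mathbb K$ be a nonprincipal ultraproduct of the $k_l$, and $\mathbb L$ the ultraproduct of the fields $k_l(B)$. The $\beta_l$ define a birational map over $\mathbb K$ satisfying (H1) or (H2).

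The $\Psi_l$ define an $\mathbb L$-point of the finite $\mathbb K(B)$-scheme $\operatorname{Isom}(C,C')$. The field $\mathbb K(B)$ is algebraically closed in $\mathbb L$. Indeed, by the rational root test, a root in $k_l(B)$ of a nonzero polynomial with coefficients of bounded degree has bounded degree. So our point is defined over $\mathbb K(B)$, and Steps 1–3 apply to it. Their conclusion then holds for infinitely many $l$, a contradiction. ∎

## 4. Reduction modulo $p$

Choose a finitely generated subring $R$ of the ground field over which all data are defined. A *reduction* is a homomorphism $R\to k$ to an algebraically closed field of characteristic $p>0$. We enlarge and localize $R$ whenever needed. In particular, $p$ is as large as we wish.

As a model of $M_\theta$, take the moduli space of degree zero d-connections with only scalar endomorphisms whose splitting degrees differ by at most $mn$. By Lemma 1 we may assume it is smooth and separated over $R$, of relative dimension $2g$. Its reduction $M_k$ contains all irreducible d-connections of degree zero and of the reduced type. The differences $a_i-a_{i'}$ and $d_1-d_2$ may now lie in $\mathbb F_p$, and we allow this.

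### 4.1. The $p$-curvature

Put $\wp(a)=a^p-a$ and
$$x=\wp(z),\qquad\alpha_i=\wp(a_i),\qquad\delta_j=\wp(d_j),\qquad r_j=\rho_j^p .$$
On rational sections of $\mathcal L$ define $(\sigma y)(z)=\mathcal A(z-1)y(z-1)$. Then $z\sigma=\sigma(z+1)$. The operators $x$ and
$$W=\sigma^p=\mathcal A(z+p-1)\cdots\mathcal A(z)$$
commute with $z$ and $\sigma$. The characteristic polynomial $F$ of $W$ is shift-invariant, so its coefficients are polynomials in $x$.

In the sharp case, split the completion of $\mathcal L$ at infinity into the rank one eigenmodules of $W/x^n$. In the flat case leave it whole. On each piece, with its value of $\rho$, put
$$E=\rho^{-1}z\sigma z^{-n},\qquad \partial=E-z,\qquad t=E^{-1}.$$
By (1), $\partial$ preserves the piece and acts on $\eta_j$ as $d_j$. The image of $t$ is $z^{-1}$ times the piece. Since $[z,E]=E$, we have $\partial t=t(\partial+1)$. Jacobson's formula $(z-E)^p=z^p-E^p-E$ gives
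$$\wp(\partial)=E^p-x=x\big(W/(\rho^px^n)-1\big)=u .$$
So $u$ is regular at infinity, with values $\delta_j$. It follows that $F\in B$, and we obtain a morphism
$$h:M_k\to B.$$
A d-connection with irreducible $F$ is irreducible.

By Cayley–Hamilton, $x_*\mathcal L$ is a module over $\mathcal O_{C_b}$, where $b=h(\mathcal L)$. A line bundle $\mathcal N$ on $C_b$ is trivial locally over the $x$-line. So the *twist* $\mathcal L\otimes_{\mathcal O_{C_b}}\mathcal N$ is a d-connection with the same type and the same $F$. When $C_b$ is smooth, $x_*\mathcal L$ has rank $p$ on it, and twisting adds $p\deg\mathcal N$ to the degree.

### 4.2. Smooth spectral curves

Suppose $C_b$ is smooth, over an algebraically closed field. Let $P\in C_b$ have uniformizer $\varpi$, and let $\Lambda$ be the completion of $x_*\mathcal L$ at $P$. If $x(P)\neq\infty$, put $(\partial,t)=(z,\sigma)$. In all cases $\partial t=t(\partial+1)$, and $\wp(\partial)$ and $t^p\neq0$ are fixed elements of $\widehat{\mathcal O}_P$.

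By Hensel's lemma, $\Lambda=\bigoplus_c\Lambda_c$. Here $c$ runs through a coset of $\mathbb F_p$, and $\partial$ acts on $\Lambda_c$ by a fixed element of $\widehat{\mathcal O}_P$ with value $c$ at $P$. The map $t$ embeds $\Lambda_{c-1}$ in $\Lambda_c$, so each $\Lambda_c$ has rank one.

The cokernels of $t$ are made up of the lines $\xi_i$ and $\eta_j$. We record this by placing a *particle* at the site $c=a_i+1$ over $P_i$, and one at the site $c=d_j$ over $Q_j$. Distinct particles occupy distinct sites, and
$$t\Lambda_{c-1}=\begin{cases}\varpi\Lambda_c&\text{if $c$ is occupied},\\ \Lambda_c&\text{otherwise.}\end{cases}\tag{5}$$

This description also holds for families in $h^{-1}(b)$ over a local Artin ring. Each $\Lambda_c$ is then free of rank one, by flatness. The line $\xi_i$ is killed by $x-\alpha_i$ and $W$, and $\eta_j$ is killed by $1/x$ and $u-\delta_j$. So each is killed by $\varpi$, which gives (5).

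**Lemma 6.** *The generic fibre $M_K$ of $h$, if nonempty, is a $J$-torsor under twisting.*

*Proof.* Take two families $\mathcal L,\mathcal L'$ in the geometric generic fibre over a local Artin ring. By (5), we can choose generators $e_c$ of $\Lambda_c$ such that $te_{c-1}$ equals $e_c$ or $\varpi e_c$ for all $c$ but one. The last coefficient is determined by $t^p$.

So the two families are isomorphic on every formal neighbourhood in $C$, with local endomorphism ring the completed local ring. The sheaf $\mathcal N$ of homomorphisms commuting with $z$ and $\sigma$ is therefore a line bundle. It is the unique one with $\mathcal L'\cong\mathcal L\otimes\mathcal N$, and it has degree zero. Thus $J\times M_K\to M_K\times M_K$ is bijective on points over local Artin $\bar K$-algebras. It is étale and bijective, hence an isomorphism. ∎

A move replaces an occupied $\Lambda_c$ by $\varpi\Lambda_c$. This sends the particle at $c$ to $c+1$, and the move is allowed exactly when $c+1$ is empty. Moves preserve $F$ and commute with twisting.

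**Lemma 7.** *The following hold on the generic fibre.*

(a) *The effect of a sequence of moves depends only on its total shift.*

(b) *Two types with the same multisets $\{\alpha_i\}$ and $\{(r_j,\delta_j)\}$ are connected by moves.*

(c) *Twisting by any line bundle on $C$ is a sequence of moves.*

(d) *$\tau_1$ is a sequence of moves with total shift $\mathbf e$.*

(e) *A sequence with total shift $pv$ is the twist by $\mathcal O(-\sum v_iP_i-\sum w_jQ_j)$.*

*Proof.* A sequence of moves multiplies $\Lambda_c$ by $\varpi^l$, where $l$ is the net number of jumps from $c$ to $c+1$. This gives (a) and (e).

Each cycle of $p$ sites has an empty site, since $p$ is large. So any two configurations with equally many particles are connected, which gives (b). We can also advance each particle over $P$ to the initial position of the next one. This multiplies $\Lambda$ by $\varpi$, and (c) follows from Lemma 3(c).

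Advancing every particle over $P$ by one step replaces $\Lambda$ by $t\Lambda$. So the total shift $\mathbf e$ replaces $\mathcal L$ by $\sigma\mathcal L\cong\tau_1\mathcal L$. ∎

### 4.3. The whole fibration

Let $X$ be the scheme of polynomial matrices of type $\theta$ with leading term $\operatorname{diag}(\rho_j)z^n$. Give the coefficient matrix of $z^{n-l}$ weight $l$. This defines a filtration $\operatorname{wt}$ on $k[X]$.

**Proposition 8.**

(a) *$k[X]$ is a nonzero free $k[B]$-module. For nonzero $G\in k[B]$ and $f\in k[X]$ we have $\operatorname{wt}(Gf)\ge p\deg G$.*

(b) *The map $h$ is flat, $M_k$ is irreducible, and $\Gamma(M_k,\mathcal O)=k[B]$. The complement of $M_k^{\rm irr}:=h^{-1}(B^{\rm irr})$ has codimension at least two.*

*In particular $M_\theta$ is irreducible.*

*Proof.* *Step 1: an auxiliary stack.* Let $\mathcal H$ be the stack of pairs $(\mathcal E,\ A:\mathcal E\to\mathcal E(n))$ with characteristic polynomial $\prod(W-\rho_jz^n)$. In the flat case we also require the leading term of $A$ to be scalar. We claim that $\dim\mathcal H\le g-1$.

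In the sharp case such a pair is an iterated extension of rank one pairs $(\ell_j,\rho_jz^n)$. Each of these varies in a stack of dimension $-1$. For two of them, the Ext groups are computed by the complex
$$\mathcal Hom(\ell_j,\ell_i)\xrightarrow{(\rho_i-\rho_j)z^n}\mathcal Hom(\ell_j,\ell_i)(n).$$
So only $\operatorname{Ext}^1$ is nonzero, and it has dimension $n$. Hence $\dim\mathcal H\le n\binom m2-m=g-1$.

In the flat case let $l\geq0$ be the gap in the splitting of $\mathcal E$, so that $\dim\operatorname{Aut}\mathcal E=\max(4,l+3)$. The map $A-\rho z^n:\mathcal E\to\mathcal E(n-1)$ is nilpotent. The strictly upper triangular maps form a space of dimension $n+l$. The others have the form
$$q_0\begin{pmatrix}q_1q_2&-q_1^2\\q_2^2&-q_1q_2\end{pmatrix},$$
with binary forms $q_0,q_1,q_2$ of degrees $n-1-l-2i$, $i+l$ and $i$. These form families of dimension at most $n+1$. So $\dim\mathcal H\le n-3=g-1$.

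*Step 2: the fibres of $h$.* Fix $\mathcal E=\bigoplus\mathcal O(e_i)$. Write a d-connection on it as
$$A_{ij}(z)=\sum_{l\ge0}(A_l)_{ij}\,z^{\,n+e_i-e_j-l}.$$
Fix $A_0$, give $A_l$ weight $l$, and give $z$ weight $1$. Entry by entry, the top weight part of $A(z+p-1)\cdots A(z)$ is $A(z)^p$.

Let $c_{l,i}$ be the coefficient of $z^{nl-i}W^{m-l}$ in $\det(W-A(z))$. Then the coefficient of $x^{nl-i}W^{m-l}$ in $F$ is
$$c_{l,i}^{\,p}+(\text{terms of weight}<pi).\tag{6}$$
So the initial ideal of any fibre of $h$, for fixed $\mathcal E$ and $A_0$, contains all $c_{l,i}^p$ with $i>0$. Its zero set consists of points of $\mathcal H$. Passing to the initial ideal preserves dimension. Now vary $A_0$ and divide by $\operatorname{Aut}\mathcal E/\mathbb G_m$. By Step 1, all fibres of $h$ have dimension at most $g$. Since $M_k$ is smooth of pure dimension $2g$, the map $h$ is flat.

*Step 3: proof of (a).* The scheme $X$ is cut out of $\mathbb A^{m^2n}$ by fixing $N$ coefficients of $\det A$, together with $m-1$ diagonal entries of $A_1$ in the sharp case, or $\det A_1$ in the flat case. Add the $g$ coordinates of $B$ to these functions.

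By (6), the common zeros of their top forms are points of $\mathcal H$ with trivial bundle and fixed $A_0$. In the flat case this uses that the coefficient of $z^{2n-2}$ in $\det A$ is $\rho\operatorname{tr}A_2+\det A_1$. The centralizer of $A_0$ has dimension $m$ in the sharp case and $4$ in the flat case. By Step 1, the zero set has dimension at most $g-1+m$ or $g+3$ respectively.

In both cases this number is $m^2n$ minus the number of functions. So the top forms are a homogeneous regular sequence, and the polynomial ring is free over the subring they generate. Hence $\operatorname{gr}k[X]$ is free over the polynomial ring on the top forms of the coordinates of $B$. Each of these has weight at least $p$, and (a) follows.

*Step 4: proof of (b).* By (a), the image of $h$ contains $B^{\rm irr}$. By flatness and Lemma 6, $M_k$ is irreducible. A regular function on it is constant on the complete fibre $M_K$, so lies in $K$. By flatness it is regular on $B^{\rm irr}$, hence on $B$. The codimension statement follows from flatness and Lemma 3(b). Since the reductions are geometrically irreducible, so is $M_\theta$. ∎

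## 5. Classification modulo $p$

Let $\phi:M_\theta\dashrightarrow M_{\theta'}$ be birational, with reductions $\phi_k$.

**Lemma 9.** *Whenever $\phi_k$ induces a birational map $\beta:B\dashrightarrow B'$, the degrees of $\beta^{\pm1}$ are bounded independently of the reduction.*

*Proof.* In characteristic zero, $X$ is a torsor under a connected group over the dense open subset of $M_\theta$ where $\mathcal L$ is trivial. So $X$ is integral, and we may assume its reductions are too. The map $\phi$ is given by a formula $A'=\tilde A/q$, where $q$ and the coefficients of $\tilde A$ are fixed elements of $R[X]$.

For a coordinate $b'$ of $B'$, the function $H=q^{pm}\phi_k^*b'$ lies in $k[X]$. Both $H$ and $q^{pm}$ have weight at most $pD$, with $D$ independent of the reduction. Write $\beta^*b'=G_1/G_2$ in lowest terms, so that $G_1q^{pm}=G_2H$. Since $k[X]$ is free over $k[B]$, the polynomial $G_1$ divides $H$ and $G_2$ divides $q^{pm}$. Proposition 8(a) gives $\deg G_i\le D$. The same argument applies to $\phi^{-1}$. ∎

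**Proposition 10.** *Suppose $\phi_k$ induces a birational map $\beta$, that (H1) or (H2) holds, and that $p$ is large. Then*
$$\phi_k=\iota^\epsilon\circ\tau_c\circ\mu_\kappa\circ T$$
*for some $c\in k$, $\kappa\in k^*$ and a sequence of moves $T$. In particular $\phi_k$ extends to an isomorphism $M_k^{\rm irr}\to M_k'^{\,\rm irr}$.*

*Proof.* *Step 1: Torelli.* On generic fibres, $\phi_k$ is a birational map of torsors under abelian varieties. So it is an isomorphism, equivariant for some $K$-isomorphism $J\to J'$. By Lemma 3(d), $J$ has only one principal polarization over $K$, so this isomorphism respects polarizations.

Over any field, an isomorphism of polarized Jacobians of curves of genus at least two is $\pm\Psi_*$ for an isomorphism $\Psi$ of the curves [Se]. By Lemma 9, Proposition 5 applies to $\Psi$.

The duality $\iota$ acts on spectral curves by $(x,W)\mapsto(-x,W)$, and it inverts twists. Composing with it if necessary, we make the sign $+$. The maps $\tau_c$ and $\mu_\kappa$ commute with twists and act by $x\mapsto x+\wp(c)$ and $W\mapsto\kappa^pW$. Composing with them, we reduce to the case where $C'=C$, the map $\phi_k$ is $J$-equivariant, and
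$$W'=W,\qquad x'-\alpha_1=\gamma(x-\alpha_1),\qquad \gamma\in k^*.$$

*Step 2: $\gamma=1$.* Over $L=K(C)$, the symbols $z$ and $\sigma$ generate the cyclic algebra $\mathcal D=[x,W)$, with relations
$$\wp(z)=x,\qquad\sigma^p=W,\qquad z\sigma=\sigma(z+1).$$
Likewise we have $\mathcal D'=[x',W)$. We claim that $[\mathcal D']-[\mathcal D]$ comes from $\operatorname{Br}K$.

Choose a point $\mathcal L\in M_K(K_1)$ with $K_1/K$ finite Galois. Its space $V$ of rational sections has dimension $p$ over $K_1(C)$, so it splits $\mathcal D$. For $\pi\in\operatorname{Gal}(K_1/K)$, Lemma 6 gives a divisor $D_\pi$ with ${}^\pi\mathcal L\cong\mathcal L(D_\pi)$. So there is a $\pi$-semilinear automorphism $U_\pi$ of $V$ that commutes with $\mathcal D$ and maps $\mathcal L$ onto $\mathcal L(D_\pi)$.

The scalars $f_{\pi,\omega}=U_\pi U_\omega U_{\pi\omega}^{-1}$ form a 2-cocycle. It represents $[\mathcal D]$, up to a universal sign, and
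$$\operatorname{div}f_{\pi,\omega}=D_{\pi\omega}-D_\pi-\pi D_\omega .$$
By equivariance, the same divisors $D_\pi$ serve for $\phi_k(\mathcal L)$. So the ratio of the two cocycles takes values in $K_1^*$. This proves the claim.

By additivity of the symbol, $[\mathcal D']-[\mathcal D]=[y,W)$ with $y=(\gamma-1)(x-\alpha_1)$. The function $y$ vanishes at the rational point $P_1$. By Hensel's lemma, $[y,W)$ splits over the completion of $L$ at $P_1$. The group $\operatorname{Br}K$ injects into the Brauer group of that completion, so $[y,W)=0$.

Suppose $\gamma\ne1$. Then $W$ is a norm from $L(\wp^{-1}y)$. But $L=k(x,W,b_\chi\ (\chi\ne1))$, and the $W$-adic valuation of this rational function field is inert in that degree $p$ extension. So norms have valuation divisible by $p$, a contradiction.

*Step 3: moves.* Now $F'=F$. By Lemma 7(b), some sequence of moves $T_0$ takes the source type to the target type. It changes the degree by a multiple of $p$, and by Lemma 7(c) we can make this change zero. Then $T_0$ and $\phi_k$ are equivariant isomorphisms between the same two $J$-torsors. They differ by an element of $J(K)=\operatorname{Pic}^0C$, which is a sequence of moves by Lemma 7(c).

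Moves are invertible operations on families and preserve $F$. This gives the last assertion. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** We may assume that every $\phi_k$ is a pseudo-isomorphism. It then identifies the rings of regular functions. By Proposition 8(b) it induces an isomorphism $B\to B'$, so Proposition 10 applies.

One value of $\epsilon$ occurs for a Zariski dense set of closed points of $\operatorname{Spec}R$. Replacing $\phi$ by $\iota\circ\phi$ if necessary, we have on this set
$$\phi_k=\tau_c\circ\mu_\kappa\circ T.$$
Here $c$, $\kappa$ and the total shift $v$ of $T$ may depend on the reduction. The entries of $v$ sum to zero, because $T$ preserves the degree.

Since $M_\theta$ is smooth, $\phi^*\lambda'$ extends to a line bundle on $M_\theta$. Let $e_{I,j}\in\mathbb Z$ be the class of $\lambda\otimes(\phi^*\lambda')^{-1}$ on the surface $Z_{I,j}$ of Lemma 2. After enlarging $R$, the same integer is obtained in every reduction.

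Translations and scalings preserve $\lambda$. So (3) gives
$$\lambda\otimes(\phi_k^*\lambda')^{-1}\cong\bigotimes\xi_i^{v_i}\otimes\bigotimes\eta_j^{w_j}$$
on $M_k^{\rm irr}$. By Proposition 8(b) and smoothness, this holds on all of $M_k$. Restricting to $Z_{I,j}$ yields equalities of integers
$$\sum_{i\in I}v_i+w_j=e_{I,j}\qquad\text{for all $j$ and all $I$ with }|I|=n.$$
These equations determine $v$ modulo $\mathbb Z\mathbf e$. So $v\in v^0+\mathbb Z\mathbf e$ for one fixed vector $v^0$. By Lemma 7(a),(d), after changing $c$ we have $\phi_k=\tau_c\mu_\kappa T_{v^0}$.

Comparing types gives $c=a_i'-a_1-v^0_1$ and $\kappa=\rho_j'/\rho_1$ in $k$, for some $i,j$. One pair $(i,j)$ occurs on a dense set of closed points. Define $c$ and $\kappa$ in characteristic zero by the same formulas. Then $\tau_c\mu_\kappa T_{v^0}$ has target type $\theta'$ and agrees with $\phi$ on a dense set of reductions. Hence the two maps are equal. ∎

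**Proof of the Corollary.** The criterion is read off from the action of (2) on types. For an automorphism, the relation $\tau_1=T_{\mathbf e}$ lets us take $c$ modulo $\mathbb Z$. There are two choices of $\epsilon$, then at most $N$ choices of $c$ and $m$ choices of $\kappa$. Admissibility then determines $v$. For very general $\theta$, the only possibility is $\epsilon=0$, $c=0$, $\kappa=1$, $v=0$. ∎

**Proof of Theorem B.** We work over $\overline{\mathbb C(s)}$. This field is abstractly isomorphic to $\mathbb C$, and the types $\theta+sv$ and $\theta'+sv'$ are admissible over it.

The relation $\phi_{s+1}T_v=T_{v'}\phi_s$ is defined over a localization of $R_0[s]$, for some finitely generated $R_0\subset\mathbb C$. Take $R\supset R_0[s]$. Use the reductions in which $R_0$ has finite image and $s$ stays transcendental. They are dense in $\operatorname{Spec}R$.

In such a reduction $s+p=s$. Iterating the relation gives
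$$\phi_k\circ T_v^{\,p}=T_{v'}^{\,p}\circ\phi_k .$$
By Lemma 7(e), $T_v^{\,p}$ acts on $M_K$ as translation by the class of $-D_v$, where $D_v=\sum v_iP_i+\sum w_jQ_j$.

We have $\alpha_i=\wp(a_i)+v_i\wp(s)$ and $\delta_j=\wp(d_j)+w_j\wp(s)$. Since $p$ is large, $P_i=P_{i'}$ forces $v_i=v_{i'}$, and $Q_j=Q_{j'}$ forces $w_j=w_{j'}$. If $D_v$ were torsion, Lemma 3(c) would make it proportional to $\operatorname{div}W$. This would give $v\in\mathbb Z\mathbf e$, which is excluded.

By Lemma 3(d), $J$ is simple over $K$. So the multiples of $D_v$ are Zariski dense in $J$. Hence $K$ is exactly the field of $T_v^{\,p}$-invariant rational functions on $M_k$. The same holds for $K'$, so $\phi_k$ induces a birational map $\beta$.

A zero-sum vector with all $v_i$ equal and all $w_j$ equal lies in $\mathbb Z\mathbf e$. So (H2) holds, and Proposition 10 shows that $\phi_k$ is a pseudo-isomorphism.

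Suppose $\phi$ were not a local isomorphism at the generic point of some prime divisor. By normality, either $\phi$ contracts this divisor, or the closure of its graph has no point over the generic point of the divisor. Either property persists in all reductions after localizing $R$, a contradiction. The same holds for $\phi^{-1}$. So $\phi$ is a pseudo-isomorphism, and Theorem A applies. ∎

## References

- [AB] D. Arinkin, A. Borodin, *Moduli spaces of d-connections and difference Painlevé equations*, Duke Math. J. 134 (2006).
- [BB] R. Bezrukavnikov, A. Braverman, *Geometric Langlands correspondence for D-modules in prime characteristic: the GL(n) case*, Pure Appl. Math. Q. 3 (2007).
- [BK] A. Belov-Kanel, M. Kontsevich, *Automorphisms of the Weyl algebra*, Lett. Math. Phys. 74 (2005).
- [BM] I. Biswas, V. Muñoz, *The Torelli theorem for the moduli spaces of connections on a Riemann surface*, Topology 46 (2007).
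- [Bo] A. Borodin, *Isomonodromy transformations of linear systems of difference equations*, Ann. of Math. 160 (2004).
- [Gr] M. Groechenig, *Moduli of flat connections in positive characteristic*, arXiv:1201.0741.
- [JLR] N. Joshi, T. Lasic Latimer, P. Roffelsen, *On difference-differential Lax pairs and integrals of Painlevé equations in finite characteristic*, arXiv:2607.06980.
- [JR] N. Joshi, P. Roffelsen, *On integrals of non-autonomous dynamical systems in finite characteristic*, arXiv:2602.09298.
- [KP] A. Kouvidakis, T. Pantev, *The automorphism group of the moduli space of semi stable vector bundles*, Math. Ann. 302 (1995).
- [Mi] L. Mirsky, *Matrices with prescribed characteristic roots and diagonal elements*, J. London Math. Soc. 33 (1958).
- [Mu] D. Mumford, *Rational equivalence of 0-cycles on surfaces*, J. Math. Kyoto Univ. 9 (1969).
- [OR] C. Ormerod, E. Rains, *Commutation relations and discrete Garnier systems*, arXiv:1601.06179.
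- [PS] M. van der Put, M. Singer, *Galois Theory of Difference Equations*, Lecture Notes in Math. 1666, Springer, 1997.
- [R1] E. Rains, *The birational geometry of noncommutative surfaces*, arXiv:1907.11301.
- [R2] E. Rains, *The (noncommutative) geometry of difference equations*, arXiv:2504.16187.
- [Sa] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001).
- [Se] J.-P. Serre, appendix to K. Lauter, *Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields*, J. Algebraic Geom. 10 (2001).
- [Ts] T. Tsuda, *Toda equation and special polynomials associated with the Garnier system*, arXiv:nlin/0408060.
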